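# An elementary proof of the Molinet–Pilod theorems for the Zakharov–Kuznetsov equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molinet and Pilod proved that the Zakharov–Kuznetsov equation is locally well-posed in $H^s(\mathbb R^2)$ for $s>\frac12$ and in $H^s(\mathbb R\times\mathbb T)$ for $s\ge1$, and globally well-posed in $H^1(\mathbb R\times\mathbb T)$ and in $H^s(\mathbb R^3)$ for $s>1$. We give one short proof of all these results. The bilinear estimates follow from the Cauchy–Schwarz inequality and changes of variable. We use no Strichartz or restriction estimate, no dyadic decomposition, no lower bound on the resonance function and no atomic spaces. On the cylinder the proof works for all $s\ge\frac34$, including the endpoint left open by Cao-Labora.

## 1. Introduction

We consider real solutions of
$$
\partial_tu+\partial_x\Delta u+u\,\partial_xu=0,\qquad u(0)=u_0, \tag{ZK}
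$$
where $x\in\mathbb R$ and the transverse variable lies in $\mathbb R$, $\mathbb T$ or $\mathbb R^2$. The usual Bourgain spaces $X^{s,b}_T$ are recalled in Section 2.

**Theorem 1.** *Assume*
$$
s>\tfrac12\ \text{ on }\mathbb R^2,\qquad s\ge\tfrac34\ \text{ on }\mathbb R\times\mathbb T,\qquad s>1\ \text{ on }\mathbb R^3,
$$
*and let $b>\frac12$ be sufficiently close to $\frac12$.*

*(a) For every $A>0$ there is $T>0$ such that, whenever $\|u_0\|_{H^s}<A$, (ZK) has a unique solution $u\in X_T^{s,b}\subset C([0,T];H^s)$. The map $u_0\mapsto u$ is real analytic from this ball to $X_T^{s,b}$.*

*(b) If moreover $s\ge1$, the solution is global.*

This contains all four main results of Molinet and Pilod [MP, Theorems 1.1–1.4].

### Previous results and proofs

**The plane.** The range $s>\frac12$ was obtained independently in [MP] and by Grünrock and Herr [GH]. The proof in [MP] uses dyadic bilinear estimates and the restriction theorem of Carbery, Kenig and Ziesler. The proof in [GH] is the simplest one I know. It combines bilinear estimates, the Kenig–Ponce–Vega Strichartz estimates with gain of derivatives, interpolation and the resonance identity, over six regions. The best known range is $s>-\frac14$, due to Kinoshita [K].

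**The cylinder.** The range $s\ge1$ of [MP] was improved to $s>\frac9{10}$ by Osawa [O] and to $s>\frac34$ by Cao-Labora [CL]. These proofs analyse the resonant set through several dyadic decompositions. Cao-Labora also showed that the bilinear estimate fails for $s<\frac34$, and left the endpoint open. For global results below $H^1$, see [OT, NK].

**Three dimensions.** Ribaud and Vento [RV] proved local well-posedness for $s>1$. The global result of [MP] uses an $L^4$ Strichartz estimate and a local theory in $B^{1}_{2,1}$ built on the $U^2$ and $V^2$ spaces. The best known result, due to Herr and Kinoshita [HK], is local well-posedness for $s>-\frac12$ and global well-posedness for $s\ge0$.

The papers [K] and [HK] are long and rest on nonlinear Loomis–Whitney inequalities. We do not recover their ranges.

### What is new

In each geometry we reduce the whole bilinear estimate to one elementary pointwise inequality: (7), (10) or (11). This replaces the tools listed above. The only result from dispersive theory that we quote is the general linear estimate (12) for Bourgain spaces, which concerns the time variable alone.

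On the cylinder, the one-line identity (8) replaces the analysis of the resonant set. To my knowledge the case $s=\frac34$ is new. Together with the counterexample in [CL], it determines the exact range of the bilinear estimate.

Several ideas are borrowed.

- The Cauchy–Schwarz reduction is that of [KPV]; see also [T, COS].
- Inequality (6) is the observation behind the bilinear estimate of [MP]. The summation of existence times in Section 5 also follows [MP].
- The linear forms $\sqrt3\xi\pm\eta$ are the coordinates used in [GH].
- Schippa [S, Proposition 3.2] showed that among three comparable planar frequencies with sum zero, two have separated group velocities. He used this in short-time $U^2$ and $V^2$ spaces.
- The weight in Section 5 is modelled on the multiplier of the $I$-method of Colliander, Keel, Staffilani, Takaoka and Tao.

## 2. The bilinear estimate and its reduction

Frequencies are written $k=(\xi,\eta)$, with $\eta$ in $\mathbb R$, $\mathbb Z$ or $\mathbb R^2$. On $\mathbb Z$, $d\eta$ denotes counting measure. Put
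$$
w(k)=\xi^3+\xi|\eta|^2,\qquad |k|^2:=\partial_\xi w(k)=3\xi^2+|\eta|^2,\qquad \langle\cdot\rangle=1+|\cdot|.
$$
Note the factor $3$ in the norm $|k|$. The group $S(t)=e^{-t\partial_x\Delta}$ has symbol $e^{itw}$.

A *weight* is a nondecreasing function $\rho\ge1$ of $|k|$ that is doubling: $\rho(2k)\le C\rho(k)$. Set
$$
\|f\|_{H^\rho}=\|\rho\hat f\|_{L^2},\qquad
\|u\|_{X^{\rho,b}}=\|\rho(k)\langle\tau-w(k)\rangle^b\hat u(\tau,k)\|_{L^2}.
$$
For $\rho=\langle k\rangle^s$ we write $H^s$ and $X^{s,b}$. The space $X^{s,b}_T$ consists of restrictions to $[0,T]$, with the quotient norm.

**Proposition 2.** *Let $b>\frac12$, and choose $\rho,a,K$ as follows.*

- *On $\mathbb R^2$ with $s>\frac12$, or on $\mathbb R\times\mathbb T$ with $s\ge\frac34$, let $\rho=\langle k\rangle^s$, $K=1$ and $a=\frac12-\frac\varepsilon6$, where $\varepsilon=\min(2s-1,\frac14)$.*
- *On $\mathbb R^3$, let $\rho\ge\langle k\rangle$ be any weight, $K^2=1+\int_{\mathbb R^2}\rho(0,\eta)^{-2}d\eta$ and $a=0$.*

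*Then for every weight $\mu$,*
$$
\|\partial_x(uv)\|_{X^{\mu,-a}}\lesssim K\big(\|u\|_{X^{\rho,b}}\|v\|_{X^{\mu,b}}+\|u\|_{X^{\mu,b}}\|v\|_{X^{\rho,b}}\big). \tag{1}
$$
*The constant depends only on $a$, $b$, $s$ and the doubling constant of $\mu$.*

### Cauchy–Schwarz

Let $\zeta_j=(\tau_j,k_j)$ satisfy $\zeta_1+\zeta_2+\zeta_3=0$, where $\zeta_1,\zeta_2$ are the frequencies of $u,v$. By symmetry it suffices to treat the region
$$
|k_1|\le|k_2|.
$$
*All frequency integrals and pointwise inequalities in Sections 2 and 3 are restricted to this region.* Put
$$
N=\langle k_2\rangle,\qquad m=\frac{|\xi_3|}{\rho(k_1)},\qquad \sigma_j=\tau_j-w(k_j),\qquad \Phi=\sum_{j=1}^3 w(k_j)=-\sum_{j=1}^3\sigma_j .
$$
Since $|k_3|\le2|k_2|$, we have $\mu(k_3)\lesssim\mu(k_2)$ and $|\Phi|\lesssim N^3$. By duality, (1) follows from
$$
\int_{\zeta_1+\zeta_2+\zeta_3=0}\frac{m\,f_1(\zeta_1)f_2(\zeta_2)f_3(\zeta_3)}{\langle\sigma_1\rangle^{b}\langle\sigma_2\rangle^{b}\langle\sigma_3\rangle^{a}}\lesssim K\prod_{j=1}^3\|f_j\|_{L^2},\qquad f_j\ge0. \tag{2}
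$$
For $j=2,3$, write $\Phi_j$ for $\Phi$ regarded as a function of $k_1$ with $k_j$ fixed.

**Lemma 3.** *Estimate (2) holds if $m^2\lesssim M_3+M_2$, where $M_3,M_2\ge0$ are functions of the spatial frequencies such that*
$$
I_3:=\sup_{k_3,\ \lambda\in\mathbb R}\int\frac{M_3\,dk_1}{\langle\Phi_3-\lambda\rangle^{2b}}\lesssim K^2,\qquad
I_2:=\sup_{k_2,\ \lambda\in\mathbb R}\int\frac{M_2\,dk_1}{\langle\Phi_2-\lambda\rangle^{2a}}\lesssim K^2 .
$$

*Proof.* Replace $m$ in (2) by $M_j^{1/2}$, and call the resulting kernel $G_j$. Apply Cauchy–Schwarz in $\zeta_1$ with $\zeta_j$ fixed, and then in $\zeta_j$. This gives
$$
\int G_jf_1f_2f_3\le\sup_{\zeta_j}\Big(\int G_j^2\,d\zeta_1\Big)^{1/2}\prod_i\|f_i\|_{L^2}.
$$
For $0\le c\le b$, one of $|\sigma|$ and $|\sigma+h|$ is at least $|h|/2$, so
$$
\int\frac{d\sigma}{\langle\sigma\rangle^{2b}\langle\sigma+h\rangle^{2c}}
\lesssim\langle h\rangle^{-2c}\int\big(\langle\sigma\rangle^{-2b}+\langle\sigma+h\rangle^{-2b}\big)d\sigma\lesssim\langle h\rangle^{-2c}.
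$$
Discard the negative power of $\langle\sigma_j\rangle$ in $G_j^2$ and integrate in $\tau_1$ by this inequality. Here $h=\Phi_j+\sigma_j$, with $c=b$ if $j=3$ and $c=a$ if $j=2$. We obtain $\int G_j^2\,d\zeta_1\lesssim I_j$. ∎

### Two one-dimensional integrals

The cubic terms in $k_1$ cancel in $\Phi_j=w(k_1)-w(k_1+k_j)+w(k_j)$. Thus $\Phi_j$ is a polynomial of degree at most two in $k_1$, and
$$
\nabla\Phi_3=\nabla w(k_1)-\nabla w(k_2),\qquad \nabla\Phi_2=\nabla w(k_1)-\nabla w(k_3),\qquad \partial_\xi^2\Phi_3=-6\xi_3. \tag{3}
$$

Let $p$ be a real polynomial of degree at most two in one variable. It has at most two intervals of monotonicity, so $\int|p'|\,g(p)\le2\int g$ for every $g\ge0$. Consequently, uniformly in $p$ and $\lambda$,
$$
\int_{\mathbb R}\frac{|p'|+|p''|^{1/2}}{\langle p-\lambda\rangle^{2b}}\lesssim1. \tag{4}
$$
For the second term, note that when $p''\neq0$ the set where $|p'|<|p''|^{1/2}$ has length $2|p''|^{-1/2}$. When $a=\frac12-\frac\varepsilon6$, the same substitution gives
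$$
\int_{|p|\lesssim N^3}\frac{|p'|}{\langle p-\lambda\rangle^{2a}}\lesssim N^{3(1-2a)}=N^{\varepsilon}. \tag{5}
$$

## 3. Proof of Proposition 2

Call the frequencies *separated* if $|k_1|\le\frac12|k_2|$, and *comparable* otherwise. In the separated case,
$$
\xi_3^2\lesssim|k_2|^2-|k_1|^2=|\partial_\xi\Phi_3|. \tag{6}
$$
In the comparable case, $\langle k_1\rangle\sim N$ and $|k_3|\le3|k_1|$.

### 3.1. The plane

If $x_1+x_2+x_3=0$ in $\mathbb R$, the largest $|x_j|$ is at least twice the smallest. Hence
$$
\tfrac34x_3^2\le|x_1^2-x_2^2|+|x_1^2-x_3^2|.
$$
Apply this to $x_j=\sqrt3\,\xi_j\pm\eta_j$, for each choice of sign. Since $(\sqrt3\,\xi\pm\eta)^2=(\partial_\xi\pm\sqrt3\,\partial_\eta)w$, formula (3) gives
$$
\xi_3^2\lesssim|\nabla\Phi_3|+|\nabla\Phi_2|.
$$
Use this in the comparable case and (6) in the separated case. Then
$$
m^2\lesssim\underbrace{\frac{|\nabla\Phi_3|}{\langle k_1\rangle^{2s}}}_{M_3}+\underbrace{\frac{|\nabla\Phi_2|}{N^{2s}}}_{M_2}. \tag{7}
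$$
Bound each gradient by the sum of the moduli of its two partial derivatives. In each term, integrate first in the variable of differentiation, using (4) or (5). The other coordinate $q$ of $k_1$ satisfies $\langle q\rangle\le\langle k_1\rangle\le N$, and $N$ is fixed in the integral defining $I_2$. Therefore
$$
I_3\lesssim\int_{\mathbb R}\langle q\rangle^{-2s}dq\lesssim1,\qquad I_2\lesssim\sup_{N\ge1}N^{1+\varepsilon-2s}\le1 .
$$
By Lemma 3, this proves (1) on $\mathbb R^2$.

### 3.2. The cylinder

Here $\varepsilon=\frac14$, and we can change variables only in $\xi_1$. The available derivatives are
$$
D_3:=|\partial_\xi\Phi_3|=\big||k_1|^2-|k_2|^2\big|,\qquad D_2:=|\partial_\xi\Phi_2|=\big||k_1|^2-|k_3|^2\big|.
$$
Both vanish exactly when the triangle with sides $k_1,k_2,k_3$ is equilateral. We quantify this as follows.

Put $z_j=\sqrt3\,\xi_j+i\eta_j$, so that $|z_j|=|k_j|$, and let $\omega=e^{2\pi i/3}$. For $\{j,l\}=\{2,3\}$,
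$$
(z_1-\omega z_j)(\bar z_1-\omega\bar z_j)=\big(|z_1|^2-|z_j|^2\big)+\omega\big(|z_1|^2-|z_l|^2\big). \tag{8}
$$
To check this, expand and use $z_1\bar z_j+\bar z_1z_j=|z_l|^2-|z_1|^2-|z_j|^2$ and $1+\omega+\omega^2=0$.

The two factors on the left have moduli $|z_1-\omega^{\pm1}z_j|$. The linear forms $z_1-\omega^{\pm1}z_j$ are independent, so the larger modulus is $\gtrsim|z_1|+|z_j|\ge|k_2|$. The smaller is at least
$$
d_j:=\min_\pm\big|\eta_1-\operatorname{Im}(\omega^{\pm1}z_j)\big|.
$$
Hence
$$
|k_2|\,d_j\lesssim D:=\max(D_2,D_3),\qquad j=2,3. \tag{9}
$$
Note that $d_j$ depends only on $\eta_1$ and $k_j$, and that $\langle d_j\rangle\lesssim N$.

In the comparable case we have $m^2\lesssim\xi_3^2N^{-3/2}$, because $s\ge\frac34$. There are two possibilities.

- If $D\le|k_2|$, then $d_3\lesssim1$ by (9). So $m^2\lesssim|\xi_3|^{1/2}\lesssim|\xi_3|^{1/2}\langle d_3\rangle^{-5/4}$.
- If $D=D_j>|k_2|$, then $|k_2|\langle d_j\rangle\lesssim D_j$ by (9). So $m^2\lesssim|k_2|N^{-1/2}\lesssim D_j\langle d_j\rangle^{-5/4}N^{-1/4}$.

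Together with (6), this gives in all cases
$$
m^2\lesssim\underbrace{\frac{D_3}{\langle\eta_1\rangle^{3/2}}+\frac{D_3+|\xi_3|^{1/2}}{\langle d_3\rangle^{5/4}}}_{M_3}+\underbrace{\frac{D_2}{N^{1/4}\langle d_2\rangle^{5/4}}}_{M_2}. \tag{10}
$$
Integrate in $\xi_1$ by (4) and (5), recalling that $|\partial_\xi^2\Phi_3|=6|\xi_3|$. We get
$$
I_j\lesssim\sup_{k_j}\sum_{\eta_1\in\mathbb Z}\big(\langle\eta_1\rangle^{-3/2}+\langle d_j\rangle^{-5/4}\big)\lesssim1,\qquad j=2,3,
$$
since for fixed $k_j$, $d_j$ is the distance from $\eta_1$ to a set of at most two points. This proves (1) on $\mathbb R\times\mathbb T$.

### 3.3. Three dimensions

In the comparable case, $\rho(k_1)^2\ge|k_1|^2\gtrsim\xi_1^2+\xi_3^2$. We may assume $\xi_3\ne0$, since otherwise $m=0$. Together with (6), this gives
$$
m^2\lesssim M_3:=\frac{|\partial_\xi\Phi_3|}{\rho(0,\eta_1)^2}+\frac{\xi_3^2}{\xi_1^2+\xi_3^2}, \tag{11}
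$$
and we take $M_2=0$. By (4), the first term contributes $\lesssim\int\rho(0,\eta_1)^{-2}d\eta_1$ to $I_3$.

For the second term, fix $\xi_1$ as well as $k_3$. Completing the square gives $\Phi_3=-\xi_3|\eta_1-\eta_*|^2+c$, with $\eta_*$ and $c$ independent of $\eta_1$. In polar coordinates centred at $\eta_*$,
$$
\int_{\mathbb R^2}\langle\Phi_3-\lambda\rangle^{-2b}d\eta_1\lesssim|\xi_3|^{-1}.
$$
So the second term contributes $\lesssim\int|\xi_3|(\xi_1^2+\xi_3^2)^{-1}d\xi_1=\pi$. Thus $I_3\lesssim K^2$, and Proposition 2 is proved. ∎

## 4. Proof of Theorem 1(a)

This step is standard. Take $\rho=\langle k\rangle^s$. Then $K<\infty$ on $\mathbb R^3$ too, because $s>1$ there. Let $\frac12<b<1-a$ and $\theta=1-a-b>0$. Fix a real $\psi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-1,1]$.

The definition of the norms gives $X^{r,b}\subset C(\mathbb R;H^r)$ and $\|\psi(t)S(t)f\|_{X^{\mu,b}}=C_{\psi,b}\|f\|_{H^\mu}$. We also use [GTV, Lemma 2.1]: if $0\le a<\frac12$, $0\le b\le1-a$ and $0<T\le1$, then
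$$
\Big\|\psi(t/T)\int_0^tS(t-t')F(t')\,dt'\Big\|_{X^{r,b}}\lesssim T^{1-a-b}\|F\|_{X^{r,-a}}. \tag{12}
$$
After conjugation by $S(t)$, this is an estimate in $t$ for each fixed $k$. It therefore holds in all three geometries.

Let $B_T(u,v)=-\frac12\psi(t/T)\int_0^tS(t-t')\partial_x(uv)\,dt'$. By (1) and (12), for $r\ge s$,
$$
\|B_T(u,v)\|_{X^{r,b}}\le C_rT^\theta\big(\|u\|_{X^{s,b}}\|v\|_{X^{r,b}}+\|u\|_{X^{r,b}}\|v\|_{X^{s,b}}\big). \tag{13}
$$

**Existence and analyticity.** If $T^\theta A$ is small, (13) with $r=s$ shows that
$$
u\mapsto\psi(t)S(t)u_0+B_T(u,u)
$$
is a contraction on a ball of radius $CA$ of real functions in $X^{s,b}$. Its fixed point solves (ZK) on $[0,T]$. The map is a continuous polynomial in $(u_0,u)$, so the fixed point is analytic in $u_0$ by the implicit function theorem.

**Uniqueness.** Let $u,v\in X_T^{s,b}$ be solutions with the same datum. For $\delta\le\min(T,1)$ we have $u-v=B_\delta(u+v,u-v)$ on $[0,\delta]$. Taking the infimum over extensions in (13) gives
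$$
\|u-v\|_{X^{s,b}_\delta}\lesssim\delta^\theta\|u+v\|_{X_T^{s,b}}\|u-v\|_{X^{s,b}_\delta}.
$$
So $u=v$ on $[0,\delta]$ for small $\delta$. Repeating the argument with the same step covers $[0,T]$. ∎

**Persistence of regularity.** Suppose also that $u_0\in H^r$ for some $r\ge s$. By (13), the Picard iterates stay bounded in $X^{r,b}$ once $T$ is small in terms of $A$ and $r$ alone. Hence $H^r$ regularity persists as long as the $H^s$ solution exists.

## 5. Proof of Theorem 1(b)

By the symmetry $(t,x)\mapsto(-t,-x)$ it suffices to consider positive times. Let $s\ge1$, and let $[0,T^*)$ be the maximal interval of existence. By part (a), it suffices to bound $\|u(t)\|_{H^s}$ on bounded subsets of $[0,T^*)$.

The equation reads $u_t=-\partial_x(\Delta u+\frac12u^2)$. For $H^4$ solutions, multiplying by $u$ and by $\Delta u+\frac12u^2$ shows that
$$
\int u^2\qquad\text{and}\qquad\int\big(|\nabla u|^2-\tfrac13u^3\big)
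$$
are conserved. Persistence of regularity and continuous dependence extend this to $H^s$ solutions. By Hölder's inequality and the embedding $H^1\subset L^6$,
$$
\|u\|_{L^3}^3\lesssim\|u\|_{L^2}^{3/2}\|u\|_{H^1}^{3/2}.
$$
It follows that
$$
E:=\sup_{0\le t<T^*}\|u(t)\|_{H^1}<\infty .
$$
On the plane and the cylinder this proves (b) for $s=1$. Persistence of regularity then gives (b) for $s>1$.

It remains to treat $\mathbb R^3$, where $s>1$.

**Lemma 4.** *There are $Q\ge2$ and $c>0$, depending only on $s$ and $E$, with the following property. If $R\ge2$ and $\|u(t_0)\|_{H^s}\le R^{s-1}$, then $\|u(t)\|_{H^s}\le QR^{s-1}$ for all $t<T^*$ with $0\le t-t_0\le c/\log R$.*

*Proof.* We may take $t_0=0$. Let $\rho(k)=\langle k\rangle\langle k/R\rangle^{s-1}$. This weight has doubling constant at most $2^s$. Splitting the integral at $|\eta|=R$ gives $K^2\lesssim\log R$. Moreover,
$$
R^{1-s}\|f\|_{H^s}\le\|f\|_{H^\rho}\lesssim\|f\|_{H^1}+R^{1-s}\|f\|_{H^s}. \tag{14}
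$$
In particular $\|u(0)\|_{H^\rho}\le Q/2$ for some $Q=Q(s,E)\ge2$.

Apply (1), with $\mu=\rho$, $a=0$ and $b=\frac34$, to $\psi(t)S(t)f$ and $\psi(t)S(t)g$. This gives
$$
\|\partial_x(S(t)f\cdot S(t)g)\|_{L^2([0,1];H^\rho)}\lesssim(\log R)^{1/2}\|f\|_{H^\rho}\|g\|_{H^\rho}. \tag{15}
$$
Estimate (1) also shows that $F=\frac12\partial_x(u^2)$ belongs to $L^2_{\rm loc}([0,T^*);H^s)$. Thus
$$
Y(T)=\|u(0)\|_{H^\rho}+\int_0^T\|F(t)\|_{H^\rho}\,dt
$$
is finite and continuous for $T<T^*$. For $0\le t\le T$, Duhamel's formula writes $u$ as a superposition of free waves:
$$
u(t)=S(t)u(0)-\int_0^T\mathbf 1_{t'<t}\,S(t)\big[S(-t')F(t')\big]\,dt'.
$$
In particular $\|u(T)\|_{H^\rho}\le Y(T)$.

Insert this formula into both factors of $F=\frac12\partial_x(u^2)$. Apply Minkowski's inequality, discard the indicator functions and use (15). For $T\le1$ we obtain
$$
\|F\|_{L^2([0,T];H^\rho)}\lesssim(\log R)^{1/2}\,Y(T)^2 .
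$$
By Cauchy–Schwarz in time,
$$
Y(T)\le \tfrac12Q+C(T\log R)^{1/2}\,Y(T)^2 .
$$
Let $c=\min\{\log2,(4CQ)^{-2}\}$. For $T\le c/\log R$, this inequality excludes $Y(T)=Q$. By continuity $Y(T)<Q$ for these $T$, and (14) completes the proof. ∎

Choose $R_0\ge2$ with $\|u_0\|_{H^s}\le R_0^{s-1}$, and put $R_n=Q^{n/(s-1)}R_0$. By induction, Lemma 4 gives
$$
\|u(t)\|_{H^s}\le R_n^{s-1}\qquad\text{whenever } t<T^*\text{ and } 0\le t\le\sum_{j<n}\frac c{\log R_j}.
$$
Since $\log R_j$ grows linearly in $j$, the series diverges. Hence $\|u(t)\|_{H^s}$ is bounded on bounded subsets of $[0,T^*)$, and so $T^*=\infty$. ∎
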